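\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Counting and sampling for ferromagnetic two-spin systems up to the Guo--Lu threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic fully polynomial-time approximation scheme for ferromagnetic two-spin systems on arbitrary graphs, for every external field below the threshold $\lambda_c$ of Guo and Lu (2018). This proves their conjecture. In the same regime we sample in time $O((m+n)\log\frac n\epsilon)$ on graphs with $n$ vertices and $m$ edges, and estimate the partition function in near-quadratic time. At $\lambda_c$ itself, sampling and randomised counting take polynomial time. When both spins are attractive, the previous algorithms of Feng, Guo, and Yang (2026) needed a smaller field and lost a parameter-dependent power of the maximum degree. Our main tool is a deletion--contraction coupling that never pins a vertex other than its root.
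\end{abstract}

\maketitle

\section{Introduction}

A two-spin system assigns one of two states to each vertex of a graph, with a weight determined by interactions along the edges. The basic computational tasks are to sample from the resulting distribution and to estimate its normalising constant, the partition function. For anti-ferromagnetic systems, the complexity of both tasks is governed by uniqueness on regular trees \cite{Wei06,LLY13,SS14}.

Ferromagnetic systems behave differently. The Ising model is tractable at all temperatures \cite{JS93}, and reductions to it cover general ferromagnets with small external fields \cite{GJP03,LLZ14}. For large fields, the problem is as hard as approximately counting independent sets in bipartite graphs (\#BIS) \cite{LLZ14}. Guo and Lu \cite{GL18} found a threshold $\lambda_c$ that matches the hardness bound up to rounding in the exponent. They gave an algorithm below $\lambda_c$ when only one spin is attractive, and conjectured that this restriction can be dropped.

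When both spins are attractive, strong spatial mixing fails and local Markov chains on spins can be exponentially slow. The known algorithms for this case, by Guo, Liu, and Lu \cite{GLL20} and by Feng, Guo, and Yang \cite{FGY26a}, rest on Asano contraction and stop at a smaller threshold $\lambda^\star$. In this paper we reach $\lambda_c$.

\subsection{Sampling and counting up to $\lambda_c$}

Fix $0<\beta<\gamma$ with $\beta\gamma>1$. Up to exchanging the spins, this covers all ferromagnetic two-spin systems other than the Ising model. Let $G=(V,E)$ be a simple graph with $n$ vertices, $m\ge1$ edges, degrees $d_v$, and maximum degree $\Delta$. A \emph{$\lambda$-instance} consists of $G$ and fields $\lambda_v\in(0,\lambda]$. The Gibbs distribution on $\{0,1\}^V$ is
\[
 \mu(\sigma)=\frac1Z\prod_{\{u,v\}\in E}A_{\sigma_u,\sigma_v}\prod_{v:\sigma_v=0}\lambda_v,
 \qquad A=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix},
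\]
and $Z$ is the partition function. With $\Delta_c=\frac{\sqrt{\beta\gamma}+1}{\sqrt{\beta\gamma}-1}$, the thresholds above are
\[
 \lambda^\star=\Big(\frac\gamma\beta\Big)^{\frac{\pi}{2\arctan\sqrt{\beta\gamma-1}}}
 \quad<\quad
 \lambda_c=\lambda_c(\beta,\gamma)=\Big(\frac\gamma\beta\Big)^{\frac{\Delta_c+1}2}
 \quad<\quad
 \lambda_{\rm hard}=\Big(\frac\gamma\beta\Big)^{\frac{\lfloor\Delta_c\rfloor+2}2}.
\]
Approximating $Z$ on $\lambda$-instances is \#BIS-hard for $\lambda>\lambda_{\rm hard}$ (\cite{LLZ14}, in the form stated in \cite{GL18}). For $(\beta,\gamma)=(1.1,1.5)$, the three values are about $2.05$, $4.06$, and $4.72$.

Throughout, $\beta,\gamma,\lambda$ are constants, implied constants and exponents may depend on them, and $0<\epsilon\le1/2$. Real arithmetic has unit cost. Our first result is a sampler.

\begin{theorem}\label{thm:sampling}
If $\lambda<\lambda_c$, there is an algorithm that, given a $\lambda$-instance and $\epsilon$, outputs a sample within total variation distance $\epsilon$ of $\mu$ in time $O\big((m+n)\log\frac n\epsilon\big)$. If $\lambda=\lambda_c$, the same holds with time polynomial in $n$ and $\log\frac1\epsilon$.
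\end{theorem}

For $\beta>1$, the sampler of \cite{FGY26a} requires $\lambda<\lambda^\star$ and takes time $O(\Delta^Cn\log\frac n\epsilon)$, where $C=C(\beta,\gamma,\lambda)$. For $\beta\le1$ and $\lambda<\lambda_c$, the previous bound was $\wt O(n^2)$ steps of Glauber dynamics \cite{FGY26b}. Annealing turns our sampler into a fully polynomial-time randomised approximation scheme (FPRAS).

\begin{theorem}\label{thm:fpras}
If $\lambda\le\lambda_c$, there is an FPRAS for $Z$ on $\lambda$-instances. If $\lambda<\lambda_c$, it achieves relative error $\epsilon$ with probability at least $2/3$ in time
\[
 O\Big(m+\min\Big\{\Delta,\log\frac n\epsilon\Big\}\cdot\frac{n^2}{\epsilon^2}\log^2\frac n\epsilon\Big).
\]
\end{theorem}

Below $\lambda_c$ there is also a deterministic scheme (FPTAS).

\begin{theorem}\label{thm:fptas}
If $\lambda<\lambda_c$, there is an FPTAS for $Z$ on $\lambda$-instances, with no bound on the degrees.
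\end{theorem}

Guo and Lu \cite[Theorem 1.2]{GL18} proved Theorem~\ref{thm:fptas} for $\beta\le1$, and the case $\beta>1$ is their conjecture. For that case, the FPTAS of \cite{GLL20} needs both $\lambda<\lambda^\star$ and bounded degrees.

The ratio $\lambda_{\rm hard}/\lambda_c$ tends to $1$ as $\Delta_c$ approaches an integer from below with $\gamma/\beta$ fixed. We do not settle the window $\lambda_c<\lambda\le\lambda_{\rm hard}$. An example in \cite{GL18} shows that $\lambda_c$ is not always the exact threshold.

\subsection{The balanced exploration}

All three theorems follow from one coupling. To allow for contractions, we state it for multigraphs. A loop has weight $\beta$ or $\gamma$ and adds $2$ to the degree. Since $\lambda_c>1$ and $\lambda$ is only an upper bound on the fields, we assume from now on that $\lambda\ge1$.

\begin{theorem}\label{thm:coupling}
There is a positive continuous function $c_0(\beta,\gamma)$ with the following property. Let $\lambda=\lambda_c^{1-\delta}$ with $\delta\in(0,1]$, and put $c=c_0\delta$. There is $s=s(\beta,\gamma,\lambda)\in(0,c/2]$ such that, for every $\lambda$-instance on a multigraph and every vertex $v$,
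\[
 r:=\frac{\mu(\sigma_v=0)}{\lambda_v\,\mu(\sigma_v=1)}\le1,
\]
and there is a coupling of $\sigma^0\sim\mu(\cdot\mid\sigma_v=0)$ and $\sigma^1\sim\mu(\cdot\mid\sigma_v=1)$ with $\sigma^0\le\sigma^1$ and
\[
 \Ex\, e^{sN}\le r^{-2s/c}\le 1/r .
\]
Here $N$ is the number of edges that meet the set $C=\{u:\sigma^0_u\ne\sigma^1_u\}$.
\end{theorem}

The obstacle for $\beta>1$ is that pinning a vertex to $0$ multiplies the fields of its neighbours by $\beta$, which can push them above $\lambda_c$. The self-avoiding walk tree \cite{Wei06} creates such pinnings when it closes cycles. We instead split an edge at $v$ into a rank-one part, which deletes the edge, and a diagonal part, which contracts it. The splitting has one free parameter. We choose it so that contraction is equally likely under $\sigma_v=0$ and $\sigma_v=1$. With this choice, the fields away from $v$ never increase.

Two ingredients come from earlier work. Ding, Song, and Sun \cite{DSS23} proved their correlation inequality by comparing two Ising measures with mixtures that share their weights, and this suggested our splitting. The one-variable inequality that controls each step is the one Guo and Lu \cite{GL18} used on trees.

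\section{Proof outline}

Section~\ref{sec:explore} proves Theorem~\ref{thm:coupling}. Cycles make a contraction more likely than it would be on a tree. However, a deleted edge lowers the field at its far endpoint, and on a graph with cycles that endpoint may still join $C$ later. The second effect pays for the first, so the tree inequality suffices.

For sampling, we use the following consequence.

\begin{corollary}\label{cor:cov}
In the setting of Theorem~\ref{thm:coupling}, we have $\Cov(\sigma_v,\sigma_u)\ge0$ for all $u$, and
\[
 \sum_{u}d_u\Cov(\sigma_v,\sigma_u)\le\frac4c\,\mu(\sigma_v=0)\log\frac1r\le\frac{2\lambda}c .
\]
\end{corollary}
\begin{proof}
We have $\Cov(\sigma_v,\sigma_u)=\Var(\sigma_v)\Pr[u\in C]$ and $\sum_{u\in C}d_u\le2N$. Jensen's inequality gives $\Ex N\le\frac2c\log\frac1r$. Finally, $\Var(\sigma_v)\le\mu(\sigma_v=0)\le\lambda r$ and $r\log\frac1r\le\frac12$.
\end{proof}

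Section~\ref{sec:sampling} transfers this bound to the random cluster model of \cite{FGY26a}, in which pinning edges keeps all fields at most $\lambda$. As Chen and Zhang \cite{CZ23} did for the Ising model, we then run the field dynamics \cite{CFYZ21} on the edges. It converges in $O(\log\frac n\epsilon)$ rounds, at a linear cost per round.

For deterministic counting, Section~\ref{sec:stability} uses the exponential moment in Theorem~\ref{thm:coupling} to control complex perturbations, uniformly in the degrees. Interpolation \cite{Bar16,PR17} then gives Theorem~\ref{thm:fptas}. Section~\ref{sec:anneal} proves Theorem~\ref{thm:fpras}. Calculus and standard arguments are deferred to Section~\ref{sec:missing}.

\section{The balanced exploration}\label{sec:explore}

In this section and the next, $\lambda=\lambda_c^{1-\delta}$ with $\delta\in(0,1]$. For $y>0$ define
\[
 M(y)=\frac{\beta y+1}{y+\gamma},\qquad
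 g(y)=\frac{yM'(y)}{M(y)}=\frac{(\beta\gamma-1)y}{(\beta y+1)(y+\gamma)}\in(0,1).
\]
The map $M$ is an increasing bijection from $(0,\infty)$ to $(1/\gamma,\beta)$. The next lemma is a quantitative form of the inequalities in \cite{GL18}. It is proved in Section~\ref{sec:missing}.

\begin{lemma}\label{lem:GL}
We have $(\beta-1)\lambda_c<\gamma-1$. Moreover, there is a positive continuous function $c_0(\beta,\gamma)\le\log(\gamma/\beta)$ such that
\[
 \log M(y)+g(y)\log(\lambda/y)\le-2c_0\delta
 \qquad\text{whenever }0<y\le\gamma\lambda_c\text{ and }M(y)\le1 .
\]
\end{lemma}

\subsection{One step}

A \emph{rooted instance} $\cI$ is a multigraph $G$ with a root $v$ and fields $\lambda_x\in(0,\lambda]$ for $x\ne v$. For $a\in\{0,1\}$, let $Z_a$ be the total weight of the configurations with $\sigma_v=a$, with no field applied at $v$. Let $P_a$ be the corresponding distribution, and let $r=Z_0/Z_1$. This agrees with the notation of Theorem~\ref{thm:coupling}.

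Deleting a loop at $v$ leaves $P_0$ and $P_1$ unchanged and divides $r$ by $\beta/\gamma$. Now let $e=\{v,u\}$ be an edge with $u\ne v$. For $w\in(1/\gamma,\beta)$, split the matrix on $e$ as
\begin{equation}\label{eq:split}
 A=\begin{pmatrix}w&1\\1&1/w\end{pmatrix}+\begin{pmatrix}\beta-w&0\\0&\gamma-1/w\end{pmatrix},
 \qquad q_0:=1-\frac w\beta,\quad q_1:=1-\frac1{\gamma w}.
\end{equation}
The diagonal term carries a fraction $q_a\one[\sigma_u=a]$ of the weight of a configuration with $\sigma_v=a$. Hence it carries a fraction $q_aP_a(\sigma_u=a)$ of $Z_a$. As $w$ runs from $1/\gamma$ to $\beta$, $q_0$ decreases to $0$ and $q_1$ increases from $0$. So there is a unique \emph{balancing value} $w$ with
\[
 q_0P_0(\sigma_u=0)=q_1P_1(\sigma_u=1)=:\pi\in(0,1).
\]
Fix this $w$ and define $y$ by $M(y)=w$. Direct calculation gives
\begin{equation}\label{eq:algebra}
 \beta-w=\frac{\beta\gamma-1}{y+\gamma},\qquad
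 \gamma w-1=\frac{(\beta\gamma-1)y}{y+\gamma},\qquad
 \frac1{q_0}+\frac1{q_1}=1+\frac1{g(y)}.
\end{equation}

Let $\cI'$ be obtained by deleting $e$ and replacing $\lambda_u$ by $w\lambda_u$. Let $\cI''$ be obtained by deleting $e$ and merging $u$ into the root, keeping all loops and parallel edges. We mark their quantities with primes, and we view $P_a''$ as a distribution on $\{0,1\}^V$ with $\sigma_u=a$. The two terms of \eqref{eq:split} give
\[
 (1-\pi)Z_0=Z_0',\quad(1-\pi)Z_1=Z_1'/w,\quad
 \pi Z_0=(\beta-w)\lambda_uZ_0'',\quad\pi Z_1=(\gamma-1/w)Z_1''.
\]
The splitting applies to each configuration separately, so
\begin{equation}\label{eq:step}
 P_a=(1-\pi)P_a'+\pi P_a''\quad(a=0,1),\qquad
 r=wr'=\frac{\beta-w}{\gamma-1/w}\,\lambda_ur''=\frac{w\lambda_u}y\,r''.
\end{equation}

The next lemma shows that the fields of $\cI'$ are still at most $\lambda$. Part (i) was already known \cite{GL18}.

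\begin{lemma}\label{lem:closed}
Every rooted instance satisfies:
\begin{enumerate}
\item[(i)] $r\le1$;
\item[(ii)] $P_0(\sigma_x=0)\le\lambda P_1(\sigma_x=1)$ for every vertex $x$;
\item[(iii)] $w\le1$ and $wy\le\lambda$ for every non-loop edge at the root. In particular $y\le\gamma\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We induct on $|V|+|E|$. Suppose that $v$ is isolated. Then $r=1$, and (ii) holds for $x=v$ because $\lambda\ge1$. For $x\ne v$, the ratio of the two probabilities in (ii) is $\lambda_x$ times the value of $r$ for $G-v$ rooted at $x$, which is at most $\lambda$. If all edges at $v$ are loops, delete one and apply the induction hypothesis.

Otherwise let $e=\{v,u\}$ be any non-loop edge at $v$. Let $\cI^-$ be obtained by deleting $e$ without changing the fields. Then
\[
 \frac{Z_0}{Z_0^-}=1+(\beta-1)P_0^-(\sigma_u=0)\le1+(\gamma-1)P_1^-(\sigma_u=1)=\frac{Z_1}{Z_1^-}.
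\]
The inequality is trivial if $\beta\le1$. If $\beta>1$, it follows from (ii) for $\cI^-$ and $(\beta-1)\lambda\le\gamma-1$. Thus $r\le r^-\le1$.

If $\beta\le1$, then $w<1$. If $\beta>1$, consider \eqref{eq:split} with parameter $1$. The diagonal fractions are then $1-Z_0^-/Z_0\le1-Z_1^-/Z_1$, so the balancing value is at most $1$. Therefore $\cI'$ and $\cI''$ are both rooted instances, and (ii) follows from \eqref{eq:step} by induction. Finally, \eqref{eq:step} and (ii) for $\cI'$ give
\[
 wy=\frac{w\lambda_uZ_0''/Z_0'}{Z_1''/Z_1'}=\frac{P_0'(\sigma_u=0)}{P_1'(\sigma_u=1)}\le\lambda.\qedhere
\]
\end{proof}

\subsection{The coupling}

Fix an order on the edges. While the root has an incident edge, take the first one. If it is a loop, delete it. Otherwise pass to $\cI''$ with probability $\pi$, and to $\cI'$ with probability $1-\pi$. We call this process the \emph{balanced exploration}.

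Let $C$ consist of $v$ and all vertices merged into it. Each edge meeting $C$ is processed exactly once, and no other edge is processed, so the number of steps is $N$. When the process stops, sample the spins on $V\setminus C$ from the remaining instance. Let $\sigma^a$ extend this sample by giving spin $a$ to all of $C$.

By \eqref{eq:step} and backward induction, the law of $\sigma^a$ given any initial part of the exploration is $P_a$ for the current instance. In particular, $(\sigma^0,\sigma^1)$ is a coupling of the required distributions with disagreement set $C$. At a non-loop step, Bayes' rule also gives, for each $a$ separately,
\begin{equation}\label{eq:bayes}
 \Pr[\text{the step contracts}\mid\sigma^a,\text{ earlier steps}]
 =\frac{\pi P_a''(\sigma^a)}{P_a(\sigma^a)}=q_a\one[\sigma^a_u=a].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Take $c_0$ from Lemma~\ref{lem:GL}. Lemma~\ref{lem:closed} gives $r\le1$. For a non-loop step with data $u,w,y$, define
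\[
 J=\one[\text{the step contracts}],\qquad I_a=\one[\sigma_u^a=a],\qquad
 \Gamma=\log\frac\lambda{wy}\ge0.
\]
The two configurations agree outside $C$, so $I_0+I_1=1+\one[u\in C]$.

The final instance has ratio $1$. By \eqref{eq:step}, the initial $r$ is therefore a product with one factor per step. The factor is $\beta/\gamma$ for a loop, $w$ for a deletion, and $w/y$ times the current field of $u$ for a contraction. That current field is at most $\lambda$ times the product of the values $w$ of the earlier deletions at $u$. Move those values back to the deletions that produced them. A deletion now contributes $w^{1+\one[u\in C]}$, and a contraction contributes at most $w\lambda/y=w^2e^\Gamma$. Hence, in every run,
\begin{equation}\label{eq:path}
 \log r\le-N_{\rm loop}\log\frac\gamma\beta+\sum_{\text{non-loop steps}}\big((I_0+I_1)\log w+J\Gamma\big),
\end{equation}
where $N_{\rm loop}$ counts the loop steps.

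Put $\bar q=g(y)/(1+g(y))$. By \eqref{eq:algebra}, $\bar q/q_0+\bar q/q_1=1$. So the summand in \eqref{eq:path} equals $X_0+X_1$, where
\[
 X_a=I_a\log w+(\bar q/q_a)J\Gamma .
\]
Lemmas~\ref{lem:GL} and~\ref{lem:closed} give
\[
 \log w+\bar q\,\Gamma=\frac{\log M(y)+g(y)\log(\lambda/y)}{1+g(y)}\le-c,
 \qquad
 \bar q\,e^\Gamma\le\frac{(\beta\gamma-1)\lambda}{(\beta y+1)^2}\le\beta\gamma\lambda .
\]
Let $\theta=\min\{1,c/(2\beta\gamma\lambda)\}$. Condition on $\sigma^a$ and the earlier steps, and use \eqref{eq:bayes}. If $I_a=0$, then $J=0$ and $X_a=0$. If $I_a=1$, the conditional mean of $e^{\theta X_a}$ is
\[
 w^\theta\big(1+q_a(e^{\theta\Gamma\bar q/q_a}-1)\big)
 \le\exp\big(\theta\log w+\bar q(e^{\theta\Gamma}-1)\big)
 \le\exp(-\theta c+\theta^2\beta\gamma\lambda)\le e^{-\theta c/2}.
\]
The first inequality uses convexity and $\bar q\le q_a$. The second uses $e^{\theta\Gamma}-1\le\theta\Gamma+\theta^2e^\Gamma$.

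Thus the partial products of $W_a=\prod_{\text{non-loop steps}}e^{\theta X_a+\theta cI_a/2}$ form a supermartingale for the filtration generated by $\sigma^a$ and the steps. In particular $\Ex W_a\le1$. By \eqref{eq:path}, $I_0+I_1\ge1$, and $c\le\log(\gamma/\beta)$,
\[
 r^{\theta/2}e^{\theta cN/4}\le\sqrt{W_0W_1}.
\]
The right side has mean at most $1$ by Cauchy--Schwarz. Take $s=\theta c/4$.
\end{proof}

\section{Stability of the polynomial}\label{sec:stability}

For $\zeta\in\mathbb C$, a tilde indicates that $A$ is replaced by $\left(\begin{smallmatrix}\beta\zeta^2&\zeta\\ \zeta&\gamma\end{smallmatrix}\right)$. Equivalently, each vertex $x$ with spin $0$, including the root, receives an extra factor $\zeta^{d_x}$. Deriving zero-freeness from a real contraction or coupling estimate is an established strategy \cite{PR19,SS26b}. We need a region that does not shrink with the degrees.

\begin{lemma}\label{lem:stable}
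There is $\kappa=\kappa(\beta,\gamma,\lambda)\in(0,1)$ such that, whenever $|\zeta-1|\le\kappa$, every rooted instance satisfies $\wt Z_1\ne0$ and $|\wt r-r|\le1/(4\lambda)$.
\end{lemma}

We first deduce the FPTAS. The use of the self-avoiding walk tree together with zero-freeness, in place of spatial mixing, follows Shao and Shi \cite{SS26a}.

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
For any vertex $v$ we have $Z=Z_1(1+\lambda_vr)$. Here $Z_1$ is $\gamma^{d_v}$ times the partition function of $G-v$, with the fields of the neighbours of $v$ divided by $\gamma$. This is again a $\lambda$-instance. So it suffices to compute $\lambda_vr$ within additive error $\epsilon/(2n)$, and we may assume $d_v\ge1$.

Let $R(\xi)$ be the ratio of the total weights of $\sigma_v=0$ and $\sigma_v=1$ under the fields $\lambda_x\xi^{d_x}$. We want $R(1)$. By Weitz's identity \cite[Theorem 3.1]{Wei06}, $R$ is the value at the root of the self-avoiding walk tree under the following recursion. A free copy of a vertex $x$ has at most $d_x$ children, and its value is $\lambda_x\xi^{d_x}$ times one factor per child. A free child of value $R_i$ contributes $M(R_i)$, and a pinned child contributes $\beta$ or $1/\gamma$. The identity holds for $\xi>0$, and hence as an identity of rational functions.

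Let $\xi_0=1/(2\lambda(\beta+2))$. Since $|M(y)|\le\beta+2$ for $|y|\le1/2$, induction on the tree gives $|R(\xi)|\le1/2$ for $|\xi|\le\xi_0$. Next let $\xi=\xi_1\zeta$ with $\xi_1\in(0,1]$ and $|\zeta-1|\le\kappa$. Lemma~\ref{lem:stable}, applied to the fields $\lambda_x\xi_1^{d_x}$, gives $|R(\xi)|\le2\lambda$. Thus $R$ is holomorphic and bounded by $2\lambda$ on the $(\kappa\xi_0/2)$-neighbourhood of $[0,1]$.

By \cite[Lemma 2.2.3]{Bar16}, there are a polynomial $p$ and a radius $\varrho>1$, depending only on this neighbourhood, such that $p(0)=0$, $p(1)=1$, and $p$ maps $\{|z|\le\varrho\}$ into the neighbourhood. The $j$th Taylor coefficient of $R\circ p$ has modulus at most $2\lambda\varrho^{-j}$. So the sum of the first $k=O(\log\frac n\epsilon)$ coefficients is a good enough estimate of $R(1)$.

These coefficients are determined by $R$ modulo $\xi^k$, which we compute by the recursion. A copy of $x$ returns $0$ if $d_x\ge k$. Otherwise it needs its children only modulo $\xi^{k-d_x}$. Since $1+d\,2^{k-d}\le2^k$ for $1\le d<k$, there are at most $2^k$ calls. The total time is polynomial in $n/\epsilon$.
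\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\eta\le1/(4\lambda)$ and $\kappa\le1/(8\lambda)$ be positive constants to be chosen. Write $U=\Ex\,e^{sN}$ for the exploration of the real instance. We prove by induction on $|V|+|E|$ that
\begin{equation}\label{eq:IH}
 \wt Z_1\ne0\qquad\text{and}\qquad|\wt r/r-1|\le\eta(U-1).
\end{equation}
Since $U\le1/r$, this implies $|\wt r-r|\le\eta$.

If $v$ is isolated, then $\wt Z_0=\wt Z_1$ is the perturbed partition function of $G-v$. This is $1$ if $G-v$ is empty. Otherwise root $G-v$ at some $x$. In terms of that smaller instance it equals $\wt Z_1(1+\lambda_x\wt r)$, which is nonzero by induction. So \eqref{eq:IH} holds.

Suppose that the first edge at $v$ is $e=\{v,u\}$ with $u\ne v$. Let $w,y,\pi,\cI',\cI''$ be those of the real instance. By induction $\wt Z_1''\ne0$. In $G-e$, let $\wt R$ be the perturbed weight of $\{\sigma_v=1,\sigma_u=0\}$ divided by that of $\{\sigma_v=\sigma_u=1\}$. The latter weight is $\wt Z_1''$. Let $R$ be the same ratio at $\zeta=1$. Root $G-e$ at $u$, apply the induction hypothesis, and let the field at $v$ tend to $0$. This gives $R\in[0,\lambda]$ and $|\wt R-R|\le\lambda\eta$. In particular $|\gamma+\zeta\wt R|\ge1/2$.

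Summing over $\sigma_u$ yields
\[
 \wt Z_1=(\gamma+\zeta\wt R)\wt Z_1'',\qquad
 \wt Z_1'=(1+w\wt R)\wt Z_1'',\qquad
 \wt Z_0=\zeta\wt Z_0'+\zeta(\zeta\beta-w)\lambda_u\wt Z_0''.
\]
So $\wt Z_1\ne0$, and by \eqref{eq:step},
\begin{equation}\label{eq:complex}
 \frac{\wt r}r=\alpha'\frac{\wt r'}{r'}+\alpha''\frac{\wt r''}{r''},\qquad
 \alpha'=\frac{\zeta(1/w+\wt R)}{\gamma+\zeta\wt R},\quad
 \alpha''=\frac{\zeta(\zeta\beta-w)}{\beta-w}\cdot\frac{\gamma-1/w}{\gamma+\zeta\wt R}.
\end{equation}
Regard $\alpha'$ and $\alpha''$ as functions of $\zeta$ and $\wt R$. At $(1,R)$ they equal $1-\pi$ and $\pi$. At $\zeta=1$ their sum is $1$ for \emph{every} $\wt R$, which is the effect of balancing. Also $1\le1/w\le\gamma$, and $\beta-w$ is bounded below by \eqref{eq:algebra} and $y\le\gamma\lambda$. Hence there is $B=B(\beta,\gamma,\lambda)\ge3$ with
\[
 |\alpha'+\alpha''-1|\le B\kappa,\qquad
 \max\Big\{\frac{|\alpha'|}{1-\pi},\frac{|\alpha''|}\pi\Big\}\le1+B(\kappa+\eta).
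\]
Choose $\eta$, and then $\kappa$, so that $1+B(\kappa+\eta)\le e^s$ and $B\kappa\le\eta(e^s-1)$. Since $U=e^s((1-\pi)U'+\pi U'')$, \eqref{eq:complex} gives
\[
 |\wt r/r-1|\le\eta(e^s-1)+e^s\eta\big((1-\pi)(U'-1)+\pi(U''-1)\big)=\eta(U-1).
\]
If the first edge is a loop, let $\cI'$ be the instance without it. Then $\wt Z_1=\gamma\wt Z_1'$, and the last estimate applies with $\alpha'=\zeta^2$ and $\alpha''=\pi=0$.
\end{proof}

\section{Sampling via the random cluster model}\label{sec:sampling}

In this section $1\le\lambda\le\lambda_c$.

\subsection{The model}

Put
\[
 \ell=\min\{1,\beta\},\qquad K=\ell\gamma-1>0,\qquad\rho=\frac{\beta/\ell-1}K,\qquad x_v=\lambda_v\ell^{d_v}.
\]
Thus $\rho=\frac{\beta-1}{\gamma-1}$ if $\beta>1$, and $\rho=0$ otherwise. By Lemma~\ref{lem:GL}, $\lambda\rho<1$. For $t>0$, define a distribution on sets $S\subseteq E$ of \emph{open} edges by
\[
 \mu^{\rm rc}_t(S)\propto t^{|S|}\prod_D(1+x(D)),\qquad
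 x(D)=\rho^{|E(D)|}\prod_{v\in V(D)}x_v\le\lambda(\lambda\rho)^{|E(D)|}.
\]
Here $D$ ranges over the components of $(V,S)$, and $0^0=1$. For $\beta>1$ and $t=K$, this is the model of \cite{FGY26a}.

Let $\beta_t=\ell(1+\rho t)$ and $\gamma_t=(1+t)/\ell$, so that $(\beta_K,\gamma_K)=(\beta,\gamma)$. With $H=\operatorname{diag}(\rho,1)$, the interaction matrix of $(\beta_t,\gamma_t)$ has entries $\ell^{1-a-b}(1+tH_{a,b})$. As in \cite{ES88,FGY26a}, give a pair $(\sigma,S)$ the weight
\[
 \prod_{v:\sigma_v=0}x_v\prod_{\{u,v\}\in S}tH_{\sigma_u,\sigma_v}.
\]
Its marginals are $\mu_t^{\rm rc}$ and the Gibbs distribution with parameters $(\beta_t,\gamma_t)$ and fields $\lambda_v$. Given $\sigma$, the edges are independent. Given $S$, each component $D$ independently takes spin $0$ with probability $x(D)/(1+x(D))$. So it suffices to sample from $\mu_K^{\rm rc}$.

Given the other edges, the odds that $e$ is open are $th$, where
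\begin{equation}\label{eq:odds}
 h=\frac{1+\rho\,x(D)x(D')}{(1+x(D))(1+x(D'))}\ \text{ if }D\ne D',\qquad
 h=\frac{1+\rho\,x(D)}{1+x(D)}\ \text{ if }D=D'.
\end{equation}
Here $D$ and $D'$ are the components of the endpoints of $e$ in $(V,S\setminus\{e\})$. We have $(1+\lambda)^{-2}\le h\le1$. For arguments in $[0,\lambda]$, all partial derivatives of $h$ lie in $[-1,0]$.

Let $\Lambda(t)=\lambda_c(\beta_t,\gamma_t)$ and $\delta_t=1-\log\lambda/\log\Lambda(t)$.

\begin{lemma}\label{lem:rccov}
Suppose that $\delta_t>0$. Under $\mu_t^{\rm rc}$ with any set of edges pinned, the covariance matrix of the edge indicators has operator norm at most $1+4\lambda/(c_0(\beta_t,\gamma_t)\delta_t)$.
\end{lemma}
\begin{proof}
Delete the edges pinned closed. Contract each component $D$ of the edges pinned open to a vertex of weight $x(D)$. The conditional distribution is the random cluster model of the resulting multigraph, and its spin system has fields in $[0,\lambda]$. For $\beta>1$ this is the bound $x(D)\le\lambda$. For $\beta\le1$, either $x(D)=0$, or $D$ is an original vertex whose degree has not increased. The final bound of Corollary~\ref{cor:cov} applies to this system, by continuity if some fields vanish.

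For $e=\{u,v\}$, let $\psi_e(\sigma)$ be the probability that $e$ is open given $\sigma$, and let $b_e=\sigma_u+\sigma_v$. The covariance of distinct edges $e,f$ is $\Cov(\psi_e,\psi_f)$. The functions $b_e\pm\psi_e$ are nondecreasing, and nondecreasing functions of ferromagnetic spins have nonnegative covariance \cite{FKG71}. Summing these covariances in pairs gives $|\Cov(\psi_e,\psi_f)|\le\Cov(b_e,b_f)$. Since $\sum_fb_f=\sum_xd_x\sigma_x$, Corollary~\ref{cor:cov} bounds every absolute row sum as claimed.
\end{proof}

We will move $t$ in a direction that does not decrease $\Lambda$. The next lemma is proved in Section~\ref{sec:missing}.

\begin{lemma}\label{lem:direction}
If $\beta\ge1$, then $\Lambda'(t)>0$ for all $t>0$. If $\beta<1$, then $\Lambda$ is nondecreasing on $[K,\infty)$ or nonincreasing on $(0,K]$.
\end{lemma}

If $\Lambda$ is nondecreasing on $[K,\infty)$, we are in the \emph{upward case}: put $t(z)=Ke^z$ and call closed edges \emph{rare}. Otherwise we are in the \emph{downward case}, where $\beta<1$: put $t(z)=Ke^{-z}$ and call open edges rare. The other state is \emph{common}. In both cases $\delta_{t(z)}\ge\delta_K$ for $z\ge0$. Passing from $K$ to $t(z)$ multiplies the weight of a set $X$ of rare edges by $e^{-z|X|}$, up to normalisation.

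\subsection{Field dynamics}

Let $\varpi$ be a distribution with full support on the subsets of a finite set, and define
\[
 \varpi_{z,Y}(X)\propto\varpi(X)e^{-z|X|}\one[Y\subseteq X].
\]
Write $\nu(e)$ for the probability that $e\in X$ under $\nu$. The field dynamics $Q$ with horizon $z_1$ \cite{CFYZ21} moves from $X$ as follows. Keep each element of $X$ independently with probability $1-e^{-z_1}$ to obtain $Y$, and then sample from $\varpi_{z_1,Y}$.

The next two lemmas are versions of known results, from \cite{CE22} and \cite{CLV21,BCC22} respectively. Short proofs are in Section~\ref{sec:missing}.

\begin{lemma}\label{lem:field}
Let $\mathrm D$ be the $\KL$ divergence or the $\chi^2$ divergence, and let $\eta$ be continuous on $[0,z_1]$. Suppose that for all $z\in[0,z_1]$, all $Y$, and all $\nu\ll\varpi_{z,Y}$,
\[
 \sum_{e\notin Y}\frac{(\nu(e)-\varpi_{z,Y}(e))^2}{\varpi_{z,Y}(e)}\le\eta(z)\,\mathrm D(\nu\,\|\,\varpi_{z,Y}).
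\]
Then $\mathrm D(\nu Q\,\|\,\varpi)\le\big(1-e^{-\int_0^{z_1}\eta}\big)\mathrm D(\nu\,\|\,\varpi)$ for all $\nu$.
\end{lemma}

\begin{lemma}\label{lem:marginals}
Suppose that under every pinning of $\varpi$, the covariance matrix has operator norm at most $B$ and all free marginals lie in $[b,1-b]$. Then for all $\nu$,
\[
 \sum_e(\nu(e)-\varpi(e))^2\le\min\big\{B\,\chi^2(\nu\,\|\,\varpi),\ 2B^2b^{-2}\KL(\nu\,\|\,\varpi)\big\}.
\]
\end{lemma}

Now let $\varpi$ be the law of the set of rare edges under $\mu_K^{\rm rc}$. Then $\varpi_{z,Y}$ is a pinning of $\mu_{t(z)}^{\rm rc}$. The following lemma is proved in Section~\ref{sec:lazy}.

\begin{lemma}\label{lem:lazy}
There is $z_1=z_1(\beta,\gamma,\lambda)$ such that $T$ rounds of $Q$ can be simulated exactly. The simulation takes time $O((m+n)T)$ with probability at least $1-e^{-\Omega(T)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
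Take $z_1$ from Lemma~\ref{lem:lazy}. By \eqref{eq:odds}, there is a constant $b>0$ such that all free marginals lie in $[b,1-b]$, for every $z\in[0,z_1]$ and every pinning. By continuity, $c_0(\beta_{t(z)},\gamma_{t(z)})$ is bounded below on $[0,z_1]$.

Suppose that $\lambda<\lambda_c$. Then $\delta_{t(z)}\ge\delta_K>0$. By Lemmas~\ref{lem:rccov} and~\ref{lem:marginals}, Lemma~\ref{lem:field} applies to $\KL$ with a constant $\eta$. Every starting state has divergence at most $m\log(1/b)$. By Pinsker's inequality, $T=O(\log\frac n\epsilon)$ rounds give total variation distance at most $\epsilon/2$. Stop with an arbitrary output if the time bound of Lemma~\ref{lem:lazy} is exceeded. For a large enough constant in $T$, this has probability at most $\epsilon/2$. Finally, convert the edge sample into spins.

At $\lambda=\lambda_c$ we integrate a bound of order $1/z$, as in \cite{CCYZ25}. If $\beta\ge1$, Lemma~\ref{lem:direction} gives $\delta_{t(z)}=\Omega(z)$ on $[0,z_1]$. The covariance norm is also at most $m$. So Lemma~\ref{lem:field} applies to $\chi^2$ with $\eta(z)=O(\min\{m,1/z\})$, whose integral is $O(\log n)$. Each round contracts $\chi^2$ by a factor $1-n^{-O(1)}$, and initially $\chi^2\le b^{-m}$. Hence $n^{O(1)}\log\frac1\epsilon$ rounds suffice.

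If $\lambda=\lambda_c$ and $\beta<1$, let $\varpi$ instead be the law of $\{v:\sigma_v=0\}$ under $\mu$, and take $z_1=\log\lambda_c$. Now $\varpi_{z,Y}$ is a $\lambda_ce^{-z}$-instance on $G-Y$, so $\delta=z/z_1$. Let $\Sigma$ be its covariance matrix. By Cauchy--Schwarz, the hypothesis of Lemma~\ref{lem:field} holds for $\chi^2$ if $\eta(z)$ bounds the largest eigenvalue of the nonnegative matrix $\Psi_{vu}=\Sigma_{vu}/\varpi_{z,Y}(v)$. With degrees taken in $G-Y$, we have $r\ge\gamma^{-d_v}$. So Corollary~\ref{cor:cov} gives
\[
 \sum_u\Psi_{vu}d_u\le\frac{4\log\gamma}{c_0\delta}\,d_v.
\]
Isolated vertices contribute eigenvalues at most $1$, and all entries of $\Psi$ are at most $1$. We may therefore take $\eta(z)=O(\min\{n,1/z\})$. From the all-$1$ configuration, $\chi^2\le(1+\lambda)^n$, so $T=n^{O(1)}\log\frac1\epsilon$ rounds suffice. Each round samples from a $1$-instance, which we do within error $\epsilon/(2T)$ by the first part.
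\end{proof}

\subsection{Simulating the field dynamics}\label{sec:lazy}

We use a recursive marginal sampler in the style of Anand and Jerrum \cite{AJ22}.

\begin{proof}[Proof of Lemma~\ref{lem:lazy}]
Let $t=t(z_1)$. For an edge $e$, let $\phi$ be the probability that $e$ is rare, as a function of the other edges. We first construct $0=\phi_0\le\phi_1\le\cdots$, eventually equal to $\phi$, with two properties:
\begin{itemize}
\item $\phi_k-\phi_{k-1}\le\alpha_k:=Be^{-z_1}\vartheta^k$, where $B$ and $\vartheta\in(0,1)$ depend only on $\beta,\gamma,\lambda$;
\item $\phi_k$ and $\phi_{k-1}$ can be found by adaptively inspecting edges other than $e$, at most $2k$ of which are common.
\end{itemize}

In the upward case, let $h_k$ be \eqref{eq:odds} with $x(\cdot)$ replaced by $0$ on components that have at least $k$ edges. Put $\phi_k=1/(1+th_k)$ for $k\ge1$, and $\vartheta=\max\{1/2,\lambda\rho\}$. We have $h_k\ge(1+\lambda)^{-2}$, and $0\le h_{k-1}-h_k\le2\lambda\vartheta^{k-1}$ for $k\ge2$. This gives the first property. For the second, search from each endpoint until $k$ open edges are found or its component is exhausted. If either component is exhausted, we know whether $D=D'$. Otherwise both formulas give $h_k=1$.

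In the downward case $\rho=0$, so $h=\prod_{v\in e}(1+x_v\one[v\text{ has no other open edge}])^{-1}$. Let $h_k$ be obtained by replacing the indicator with $1$ when $d_v>k$. Put $\phi_k=th_k/(1+th_k)$ and $\vartheta=\beta$. We have $\phi_1\le t$, and $0\le h_k-h_{k-1}\le2\lambda\beta^k$ for $k\ge2$. At most $2k$ edges are inspected.

Let $a=\frac12\log(1/\vartheta)$. Choose $z_1$ so large that there is a random variable $L\in\{0,1,\dots\}$ with $\Pr[L=k]=\alpha_k$ for $k\ge1$ and $\Ex\,e^{aL}\le e^{a/12}$. Given a partial assignment $\tau$ and an unassigned edge $e$, the procedure $\textsc{Edge}(e)$ is as follows.
\begin{enumerate}
\item Draw a fresh copy of $L$, the \emph{level} of the call. If $L=0$, return ``common''.
\item Find $\phi_L-\phi_{L-1}$. Whenever an unassigned edge $f$ is inspected, call $\textsc{Edge}(f)$ and add the result to $\tau$.
\item Undo these additions. Return ``rare'' with probability $(\phi_L-\phi_{L-1})/\alpha_L$, and ``common'' otherwise.
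\end{enumerate}
To sample from $\varpi_{z_1,Y}$, assign ``rare'' to $Y$, and call $\textsc{Edge}$ on the remaining edges in turn, keeping the results.

\emph{Running time.} In $T$ rounds there are at most $N_0=(m+n)T$ top-level calls. Let $L_1,L_2,\dots$ be the independent levels of all calls, in the order in which they start. A call of level $0$ returns ``common'', so a call of level $L$ has at most $2L$ children of level $0$. If a $j$th call starts, it follows that
\[
 j\le N_0+\sum_{i\le j}(\one[L_i\ge1]+2L_i)\le N_0+3\sum_{i\le j}L_i.
\]
By the exponential Markov inequality, $\sum_{i\le2N_0}L_i<N_0/3$ with probability at least $1-e^{-aN_0/6}$. On this event there are fewer than $2N_0$ calls. The argument holds for any larger $N_0$, so the procedure terminates almost surely.

In the upward case, keep the adjacency lists doubly linked and unlink an edge while it is assigned closed. Each call undoes its changes, including its search marks, in reverse order. In both cases, a call of level $L$ with $j$ children then does $O(1+L+j)$ work of its own. On the event above, the total time is $O(N_0)$.

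\emph{Correctness.} Suppose that all children of a call return exact conditional marginals. Then the inspected edges have the same law as in a sample from $\mu_t^{\rm rc}(\cdot\mid\tau)$. So the call returns ``rare'' with probability $\sum_k\Ex[\phi_k-\phi_{k-1}\mid\tau]=\Ex[\phi\mid\tau]$, which is the correct marginal. By induction, the procedure is exact if the calls at depth $d$ are replaced by an exact oracle. The probability of reaching depth $d$ tends to $0$, so the procedure itself is exact.
\end{proof}

\section{Simulated annealing}\label{sec:anneal}

We use the non-adaptive annealing of \cite{FGY26a}, after removing the vertices of high degree.

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
Let $k=\lceil n\log(10\lambda n/\epsilon)\rceil$. Let $Z^{(i)}$ and $\mu^{(i)}$ correspond to the fields $e^{(i-k)/n}\lambda_v$, so that $Z^{(k)}=Z$. Every edge has weight at most $\gamma$, so $\gamma^m\le Z^{(0)}\le e^{\epsilon/10}\gamma^m$. Draw independent samples from $\mu^{(0)},\dots,\mu^{(k-1)}$. Let $W=e^{n_0/n}$, where $n_0$ is the total number of $0$-spins in these samples. Telescoping gives
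\[
 \Ex W=\frac{Z^{(k)}}{Z^{(0)}},\qquad
 \Ex W^2=\frac{Z^{(k)}Z^{(k+1)}}{Z^{(0)}Z^{(1)}}\le e\,(\Ex W)^2 .
\]
By Chebyshev's inequality, $\gamma^m$ times the average of $O(\epsilon^{-2})$ copies of $W$ has relative error at most $\epsilon/2$ with probability at least $9/10$. Use Theorem~\ref{thm:sampling} for the $O(k/\epsilon^2)$ samples, with errors summing to at most $1/10$. This is an FPRAS. For $\lambda<\lambda_c$ it takes time $O(n(m+n)\epsilon^{-2}\log^2\frac n\epsilon)$.

For $\lambda<\lambda_c$, Theorem~\ref{thm:coupling} and $N\ge d_v$ give $\mu(\sigma_v=0)\le\lambda e^{-cd_v/2}$. Before annealing, pin to $1$ every vertex of degree above $\frac2c\log(10\lambda n/\epsilon)$. This takes time $O(m+n)$ and loses at most an $\epsilon/10$ fraction of $Z$. Up to a known power of $\gamma$, what remains is a $\lambda$-instance with $O(n\min\{\Delta,\log\frac n\epsilon\})$ edges.
\end{proof}

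\section{Missing proofs}\label{sec:missing}

\subsection{Properties of the threshold}

\begin{proof}[Proof of Lemma~\ref{lem:GL}]
Let $F_\lambda(y)=\log M(y)+g(y)\log(\lambda/y)$, so that $F_\lambda'(y)=g'(y)\log(\lambda/y)$. The function $g$ strictly increases up to $y_*=\sqrt{\gamma/\beta}\in(1,\lambda_c)$ and strictly decreases afterwards. Since $M(y_*)=1/y_*$, $g(y_*)=1/\Delta_c$, and $\lambda_c=y_*^{\Delta_c+1}$, we have $F_{\lambda_c}(y_*)=0$. This is the unique maximum of $F_{\lambda_c}$ on $(0,\lambda_c]$. In particular $M(\lambda_c)<1$, which is the first claim. For $y>\lambda_c$ with $M(y)\le1$, both terms of $F_{\lambda_c}$ are nonpositive. Thus $F_{\lambda_c}\le0$ on the whole range in the lemma.

Define
\[
 2c_0=\min\Big\{\log\frac{\gamma+1}{\beta+1},\ g(1)\log\lambda_c,\ g(\gamma\lambda_c)\log\lambda_c\Big\}.
\]
On $(0,1]$ the function $F_1$ increases, so $F_1(y)\le\log M(1)\le-2c_0$. On the rest of the range, $F_1(y)=F_{\lambda_c}(y)-g(y)\log\lambda_c\le-2c_0$. Finally, $F_\lambda=(1-\delta)F_{\lambda_c}+\delta F_1$.
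\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:direction}]
Write $\beta_t=Te^{-a}$ and $\gamma_t=Te^a$ with $T>1$ and $a>0$. Then $\log\Lambda=2aT/(T-1)$. If $\beta\ge1$, the derivatives of $\log\beta_t$ and $\log\gamma_t$ with respect to $\log t$ are $1-1/\beta_t$ and $1-1/\gamma_t$. So those of $a$ and $T$ are $\sinh(a)/T$ and $T-\cosh a$. Hence
\[
 \frac{\mathrm d\log\log\Lambda}{\mathrm d\log t}=\frac1T\Big(\frac{\sinh a}a-\frac{T-\cosh a}{T-1}\Big)>0.
\]
If $\beta<1$, then $T=\sqrt{1+t}$ and $a=\log(T/\beta)$. Now $\Lambda'$ has the sign of $T-1-\log(T/\beta)$, which increases with $t$.
\end{proof}

\subsection{Contraction of the field dynamics}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
By continuity we may assume that $f=\nu/\varpi$ is positive. Let $\Phi(x)=x\log x$ and $j=1$ for $\KL$, and let $\Phi(x)=x^2$ and $j=2$ for $\chi^2$. Draw $X\sim\varpi$ and give its elements independent exponential clocks of rate $1$. Let $Y_z$ be the set of those that have rung by time $z$. Given the history up to $z$, the law of $X$ is $\varpi_{z,Y_z}$. So from state $Y$, each $e\notin Y$ is added at rate $m_e=\varpi_{z,Y}(e)$.

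Let $F=F(z,Y)$ be the mean of $f$ under $\varpi_{z,Y}$. Put $F^e=F(z,Y\cup\{e\})$ and $\nu'=f\varpi_{z,Y}/F$. Then $\nu'(e)=m_eF^e/F$ and $\partial_zF=-\sum_{e\notin Y}m_e(F^e-F)$. Evaluating at $Y=Y_z$, define
\[
 \mathcal H(z)=\Ex\,\Phi(f(X))-\Ex\,\Phi(F)=\Ex\big[F^j\,\mathrm D(\nu'\,\|\,\varpi_{z,Y})\big].
\]
The forward equation for $(Y_z)$ gives
\begin{align*}
 -\mathcal H'(z)&=\Ex\sum_{e\notin Y}m_e\big(\Phi(F^e)-\Phi(F)-\Phi'(F)(F^e-F)\big)\\
 &\le\Ex\Big[F^j\sum_{e\notin Y}\frac{(\nu'(e)-m_e)^2}{m_e}\Big]\le\eta(z)\mathcal H(z).
\end{align*}
For $\KL$ we used $x\log x-x+1\le(x-1)^2$. Therefore $\mathcal H(z_1)\ge e^{-\int_0^{z_1}\eta}\mathcal H(0)$, and $\mathcal H(0)=\mathrm D(\nu\,\|\,\varpi)$. The divergence between the laws of $Y_{z_1}$ under $\nu$ and under $\varpi$ is $\mathcal H(0)-\mathcal H(z_1)$. Resampling maps these laws to $\nu Q$ and $\varpi$, so the data processing inequality finishes the proof.
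\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marginals}]
Let $a_e=\nu(e)-\varpi(e)$, and view $X$ as a Boolean vector of length $k$. Then $\|a\|^2=\Cov_\varpi(\nu/\varpi,\,a\cdot X)$, and Cauchy--Schwarz gives the first bound.

For the second, draw $X\sim\nu$ and reveal its coordinates in an independent uniformly random order $e_1,\dots,e_k$. Let $\tau$ be the pinning before step $i$, and let $\Sigma^\tau$ be the covariance matrix of $\varpi^\tau$. Step $i$ changes the conditional $\varpi$-mean of $a\cdot X$ by $(X_{e_i}-\varpi^\tau(e_i))\,\xi_i$, where $\xi_i=(\Sigma^\tau a)_{e_i}/\Sigma^\tau_{e_ie_i}$. Telescoping gives
\[
 \|a\|^2=\sum_i\Ex\big[(\nu^\tau(e_i)-\varpi^\tau(e_i))\,\xi_i\big].
\]
By Pinsker's inequality and the chain rule, $\sum_i\Ex(\nu^\tau(e_i)-\varpi^\tau(e_i))^2\le\frac12\KL(\nu\,\|\,\varpi)$. The set $U_i$ of coordinates still free before step $i$ is a uniformly random set of size $k-i+1$, and given $\tau$, the element $e_i$ is uniform in $U_i$. Since $\Sigma^\tau$ is supported on $U_i$ and $\Sigma^\tau_{e_ie_i}\ge b/2$,
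\[
 \Ex\,\xi_i^2\le\frac{4B^2}{b^2}\cdot\frac{\Ex\sum_{e\in U_i}a_e^2}{k-i+1}=\frac{4B^2\|a\|^2}{b^2k}.
\]
Cauchy--Schwarz now gives $\|a\|^4\le2B^2b^{-2}\|a\|^2\KL(\nu\,\|\,\varpi)$.
\end{proof}

\begin{thebibliography}{CCYZ25}

\bibitem[AJ22]{AJ22} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.}, 51(4), 2022.

\bibitem[Bar16]{Bar16} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem[BCC+22]{BCC22} A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v{S}tefankovi\v{c}, and E.~Vigoda. On mixing of Markov chains: coupling, spectral independence, and entropy factorization. \emph{Electron. J. Probab.}, 27, 2022.

\bibitem[CCYZ25]{CCYZ25} X.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang. Rapid mixing at the uniqueness threshold. In \emph{STOC}, pages 879--890, 2025.

\bibitem[CE22]{CE22} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{FOCS}, 2022.

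\bibitem[CFYZ21]{CFYZ21} X.~Chen, W.~Feng, Y.~Yin, and X.~Zhang. Rapid mixing of Glauber dynamics via spectral independence for all degrees. In \emph{FOCS}, 2021.

\bibitem[CLV21]{CLV21} Z.~Chen, K.~Liu, and E.~Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. In \emph{STOC}, pages 1537--1550, 2021.

\bibitem[CZ23]{CZ23} X.~Chen and X.~Zhang. A near-linear time sampler for the Ising model with external field. In \emph{SODA}, pages 4478--4503, 2023.

\bibitem[DSS23]{DSS23} J.~Ding, J.~Song, and R.~Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields}, 186:477--492, 2023.

\bibitem[ES88]{ES88} R.~G. Edwards and A.~D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D}, 38(6):2009--2012, 1988.

\bibitem[FGY26a]{FGY26a} Weiming Feng, Heng Guo, and Yichun Yang. Fast counting and sampling for ferromagnetic two-spin systems. arXiv:2607.05248, 2026.

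\bibitem[FGY26b]{FGY26b} Weiming Feng, Heng Guo, and Minji Yang. Rapid mixing in positively weighted restricted Boltzmann machines. arXiv:2604.00963, 2026.

\bibitem[FKG71]{FKG71} C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.}, 22:89--103, 1971.

\bibitem[GJP03]{GJP03} L.~A. Goldberg, M.~Jerrum, and M.~Paterson. The computational complexity of two-state spin systems. \emph{Random Struct. Algorithms}, 23(2):133--154, 2003.

\bibitem[GL18]{GL18} H.~Guo and P.~Lu. Uniqueness, spatial mixing, and approximation for ferromagnetic 2-spin systems. \emph{ACM Trans. Comput. Theory}, 10(4):17:1--17:25, 2018. arXiv:1511.00493.

\bibitem[GLL20]{GLL20} H.~Guo, J.~Liu, and P.~Lu. Zeros of ferromagnetic 2-spin systems. In \emph{SODA}, pages 181--192, 2020.

\bibitem[JS93]{JS93} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.}, 22(5):1087--1116, 1993.

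\bibitem[LLY13]{LLY13} L.~Li, P.~Lu, and Y.~Yin. Correlation decay up to uniqueness in spin systems. In \emph{SODA}, pages 67--84, 2013.

\bibitem[LLZ14]{LLZ14} J.~Liu, P.~Lu, and C.~Zhang. The complexity of ferromagnetic two-spin systems with external fields. In \emph{RANDOM}, pages 843--856, 2014.

\bibitem[PR17]{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.}, 46(6):1893--1919, 2017.

\bibitem[PR19]{PR19} H.~Peters and G.~Regts. On a conjecture of Sokal concerning roots of the independence polynomial. \emph{Michigan Math. J.}, 68(1), 2019.

\bibitem[SS14]{SS14} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.}, 42(6):2383--2416, 2014.

\bibitem[SS26a]{SS26a} S.~Shao and K.~Shi. Zero-freeness is all you need: a Weitz-type FPTAS for the entire Lee--Yang zero-free region. In \emph{ITCS}, 2026.

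\bibitem[SS26b]{SS26b} S.~Shao and K.~Shi. Coupling independence implies zero-freeness. arXiv:2610.12456, 2026.

\bibitem[Wei06]{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, pages 140--149, 2006.

\end{thebibliography}

\end{document}
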